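\documentclass[twoside,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\as}{\alpha_s}
\newcommand{\ve}{\varepsilon}
\newcommand{\nsl}{n\!\!\!/}

\title{Four-pion production with the low- and high-energy limits of QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct amplitudes for $e^+e^-\to4\pi$ and $\tau\to\nu_\tau4\pi$ that agree with chiral perturbation theory to $O(p^4)$ and with the asymptotic two-jet limit of QCD, including its normalization. They respect the quark counting rules, and the construction preserves the soft-pion theorems at all energies. The cross sections fall like $\as^2/q^6$. Their limiting ratios to $\sigma(e^+e^-\to\pi^+\pi^-)$ are fixed by the two- and three-pion spectral functions and by the gravitational form factors of the pion.
\end{abstract}

\section{INTRODUCTION}

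Above the $\rho$ region, four pions become the main isovector final state in $e^+e^-$ annihilation and $\tau$ decays. They make a sizable contribution to the anomalous magnetic moment of the muon \cite{wp25}. QCD controls their production at low energies through chiral perturbation theory (CHPT) \cite{gl84} and at high energies through collinear factorization \cite{erbl}. An amplitude meant to be consistent with QCD should respect both limits.

Ecker and Unterdorfer \cite{eu02} obtained amplitudes with the correct structure to $O(p^4)$ and continued them to about 1 GeV with $\rho$, scalar, $\omega$ and $a_1$ exchange. They pointed out that these amplitudes violate the high-energy constraints of QCD, and they left that problem open. The current of Czy\.z, K\"uhn and Wapienik \cite{ckw08} fits the cross sections well beyond 1 GeV. However, it satisfies the chiral constraints only approximately, and its fall-off is adjusted to data and not to QCD. A recent three-flavour calculation \cite{zpd25} is restricted to the threshold region. The three-loop vacuum polarization in CHPT \cite{llssv} contains the four-pion amplitude at leading order only. We know of no four-pion current with both limits.

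In this paper we give such a current in closed form, Eq.~(\ref{eq:J}). At high energies, the QCD amplitude is bilinear in matrix elements with fewer pions. The operators that survive asymptotically are the chiral currents themselves and the energy-momentum tensor. We promote this relation to a chirally covariant recursion in the number of pions, with a low-energy model such as that of Ref.~\cite{eu02} as the inhomogeneous term. The recursion changes the model only from $O(p^6)$ on, and it produces the proper asymptotics for two, three and four pions together.

Collinear factorization and its known kernels are taken from the literature. The two limits do not fix the amplitude between 1 and 2 GeV, and we have not performed the fit that is needed there.

\section{SYMMETRIES AND SOFT PIONS}

We work in the isospin limit, with $V^{a\mu}=\bar q\gamma^\mu\frac{\tau^a}{2}q$ and $A^{a\mu}=\bar q\gamma^\mu\gamma_5\frac{\tau^a}{2}q$. For a set $X$ of pions, let $V^a_X=\langle X|V^a(0)|0\rangle$ and $A^a_X=\langle X|A^a(0)|0\rangle$. By $G$ parity, $V_X$ requires an even and $A_X$ an odd number of pions. Suppressing the Lorentz index, we write
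\begin{align}
\langle\pi^b(p_1)|A^a|0\rangle&=-iF_\pi\delta^{ab}p_1, \nonumber\\
\langle\pi^b(p_1)\pi^c(p_2)|V^a|0\rangle&=-i\ve^{abc}v_{12},\qquad v_{12}=(p_1-p_2)\cF(s_{12}), \nonumber\\
\langle\pi^b(p_1)\pi^c(p_2)\pi^d(p_3)|A^a|0\rangle&=-i\big(\delta^{bc}\delta^{ad}G_{12,3}+\delta^{bd}\delta^{ac}G_{13,2} \nonumber\\
&\qquad\quad+\delta^{cd}\delta^{ab}G_{23,1}\big). \label{eq:def}
\end{align}
Here $F_\pi=92.4$ MeV, $s_{ij}=(p_i+p_j)^2$, and $\cF$ is the pion form factor. The basic four-pion amplitude is
\begin{equation}
J(1,2,3,4)=\langle\pi^0\pi^0\pi^+\pi^-|V^3|0\rangle=i\langle\pi^3\pi^3\pi^1\pi^2|V^3|0\rangle ,
\end{equation}
with momenta $p_1,\dots,p_4$ in this order and $q=\sum_ip_i$. The other annihilation channel and both $\tau$ decay modes are linear combinations of $J$ with permuted momenta \cite{kuehn}. In particular, for $\pi^+\pi^+\pi^-\pi^-$,
\begin{equation}
J_c=J(1,3,2,4)+J(1,4,2,3)+J(2,3,1,4)+J(2,4,1,3). \label{eq:iso}
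\end{equation}

Chiral symmetry links different multiplicities at every energy. For $M_\pi=0$, the soft-pion theorems read $\cF(0)=1$ and
\begin{align}
G_{12,3}&\to v_{23}/F_\pi\quad(p_1\to0), & G_{12,3}&\to0\quad(p_3\to0), \nonumber\\
J&\to0\quad(p_1\to0), & J&\to G_{12,3}/F_\pi\quad(p_4\to0). \label{eq:soft}
\end{align}
For any $M_\pi$, the pion pole in $k=p_1+p_2+p_4$ must factorize:
\begin{equation}
G_{12,4}\simeq F_\pi\,k\,\frac{A_{\pi\pi}}{M_\pi^2-k^2},\qquad
J\simeq\cF(q^2)\,(p_3-k)\,\frac{A_{\pi\pi}}{M_\pi^2-k^2}, \label{eq:pole}
\end{equation}
where $A_{\pi\pi}$ is the scattering amplitude. Our phase conventions can be checked on the amplitudes of $O(p^2)$,
\begin{align}
G_{12,4}&=\frac1{F_\pi}\left(k-2p_4-k\,\frac{s_{12}-M_\pi^2}{k^2-M_\pi^2}\right), \nonumber\\
J&=\frac{s_{12}-M_\pi^2}{F_\pi^2}\left(\frac{2p_3-q}{2p_3\cdot q-q^2}-\frac{2p_4-q}{2p_4\cdot q-q^2}\right).
\end{align}

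We shall also need the energy-momentum tensor:
\begin{align}
&\langle\pi^a(p_1)\pi^b(p_2)|T^{\mu\nu}|0\rangle=\delta^{ab}\left[\Theta_{12}^{\mu\nu}+\tfrac12g^{\mu\nu}s_{12}\theta_1\right], \nonumber\\
&\Theta_{12}^{\mu\nu}=\tfrac12\theta_2\,(p_1-p_2)^\mu(p_1-p_2)^\nu-\tfrac12\theta_1\,(p_1+p_2)^\mu(p_1+p_2)^\nu .
\end{align}
The gravitational form factors $\theta_i(s_{12})$ obey $\theta_2(0)=1$ and $\theta_1(0)=1+O(M_\pi^2)$ \cite{dl91}, and they are $O(\as/s)$ at large $s$ \cite{tmy22}. Any representation with these properties that is bounded on the physical cut can be used below.

\section{HIGH-ENERGY LIMIT}
\label{sec:high}

Let $Q=\sqrt{q^2}\to\infty$ with the pions grouped into $c$ clusters. By this we mean that $p_i\cdot p_j$ stays bounded within a cluster and exceeds a fixed fraction of $Q^2$ between clusters. The case $c=4$ is the fixed-angle limit. In the cms, the counting rules \cite{count} require
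\begin{equation}
J=O(Q^{3-2c}) \label{eq:count}
\end{equation}
up to logarithms. The largest amplitudes are those with $c=2$, and their coefficient can be calculated.

Consider two clusters $X,Y$ with momenta $P,K$. Each is described by generalized distribution amplitudes \cite{grozin,gda}. For $X$, take $n=(1,-\vec P/|\vec P|)$ and define $\hat\jmath=n\cdot j/n\cdot P$ for any vector $j$ belonging to $X$. The quark distribution amplitudes are flavour matrices $\Phi_X^\Gamma(x)$, where $x=1-\bar x$ is the momentum fraction of the quark and $\Gamma=\nsl,\nsl\gamma_5$. For any flavour matrix $\Lambda$,
\begin{equation}
\int_0^1dx\,{\rm tr}\,[\Lambda\Phi_X^\Gamma(x)]=\langle X|\bar q\Lambda\Gamma q|0\rangle/n\cdot P .
\end{equation}
The definitions for $Y$ are analogous. The hard kernel is that of the pion form factor \cite{erbl}:
\begin{align}
\langle XY|V^a|0\rangle={}&\frac{8\pi\as}{9}\,\frac{P-K}{q^2}\sum_\Gamma\int_0^1dx\,dy \nonumber\\
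&\times{\rm tr}\,\frac{\tau^a}{2}\left[\frac{\Phi^\Gamma_Y(y)\Phi^\Gamma_X(x)}{\bar xy}-\frac{\Phi^\Gamma_X(x)\Phi^\Gamma_Y(y)}{x\bar y}\right]. \label{eq:fact}
\end{align}
A two-gluon term must be added for an isoscalar pion pair. Chiral-odd distribution amplitudes do not contribute at this power, because they would need two units of angular momentum along the jet axis.

Under evolution to $Q\to\infty$, only operators without anomalous dimension survive \cite{erbl,gda}. For our final states these are $V^a$, $A^a$ and $T^{\mu\nu}$. The isovector distribution amplitudes tend to $6x\bar x\,\hat V^b_X\tau^b$ and $6x\bar x\,\hat A^b_X\tau^b$. That of an isoscalar pair tends to $60\,r_q\,t_Y\,y\bar y(2y-1)$ times the unit matrix. Here
\begin{equation}
r_q=\frac{3}{16+3n_f},\qquad r_g=\frac{16}{16+3n_f}
\end{equation}
are the asymptotic momentum fractions of one quark flavour and of the gluons. For $Y=\pi^a(p_1)\pi^b(p_2)$ we have $t_Y=\delta^{ab}t_{12}$, with
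\begin{equation}
t_{12}=\frac{n_\mu n_\nu\Theta^{\mu\nu}_{12}}{(n\cdot K)^2}=\tfrac12\left(\theta_2\beta^2\cos^2\vartheta-\theta_1\right).
\end{equation}
The velocity $\beta=\sqrt{1-4M_\pi^2/s_{12}}$ and the helicity angle $\vartheta$ refer to the rest frame of the pair. For one or three pions, $t_Y=0$.

The convolutions are elementary. Each isovector cluster gives a factor $\int dx\,6\bar x=3$. An isoscalar pair gives
\begin{equation}
60\,r_qt_Y\int_0^1dy\,y\bar y(2y-1)\left(\frac1y-\frac1{\bar y}\right)=-20\,r_qt_Y .
\end{equation}

For the gluon term we use the crossed process, vector meson electroproduction. We take Eqs.~(2) and (10) of Ref.~\cite{dk07} at unit skewness, with a symmetric meson distribution amplitude. The singlet distributions, with $F^q$ referring to one flavour, then enter at leading order as
\begin{equation}
\int_{-1}^1du\,\frac{uF^q(u)+\frac38F^g(u)}{1-u^2}. \label{eq:glue}
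\end{equation}
In these conventions, $2\int du\,uF^q$ and $\int du\,F^g$ are the quark and gluon parts of $T^{\mu\nu}n_\mu n_\nu$ in a common normalization. Up to a common factor, the asymptotic forms are thus $F^q=\frac{15}8r_qu(1-u^2)$ and $F^g=\frac{15}{16}r_g(1-u^2)^2$. The integral (\ref{eq:glue}) equals $\frac54(r_q+\frac38r_g)$, so the gluons replace $r_q$ by $r_q+\frac38r_g$. Altogether,
\begin{align}
\langle XY|V^a|0\rangle\simeq-\frac{16\pi\as}{q^2}(P-K)\Big[&i\ve^{abc}\big(\hat V_X^b\hat V_Y^c+\hat A_X^b\hat A_Y^c\big) \nonumber\\
&+\kappa\big(\hat V_X^at_Y-t_X\hat V_Y^a\big)\Big], \label{eq:asy}
\end{align}
where
\begin{equation}
\kappa=\frac{10}{3}\left(r_q+\frac38r_g\right)=\frac{30}{16+3n_f}.
\end{equation}
The kernel conserves chirality. The result for $A^a$ therefore follows from $\hat V\hat V+\hat A\hat A\to\hat V\hat A+\hat A\hat V$ and $\hat Vt\to\hat At$.

For two pions, Eq.~(\ref{eq:asy}) is the familiar $\cF\simeq-16\pi\as F_\pi^2/q^2$. For four pions, its three terms contain the $\rho^+\rho^-$, $a_1\pi$ and $\rho^0f_{0,2}$ modes. Asymptotic form factors for pairs of narrow mesons, including gluonic terms, have long been studied \cite{pairs}. Equation (\ref{eq:asy}) applies that theory to pion clusters, in a form suited to the next step.

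\section{MATCHING THE TWO LIMITS}
\label{sec:match}

We start from a low-energy model, marked by a superscript $(0)$, with isospin and Bose symmetry and a conserved vector current. We assume that its amplitudes with up to four pions are polynomially bounded. That is, for total momentum $k$ their rest-frame components are at most a constant times $(k^2)^{d/2}$ throughout the physical region. This is a weak requirement. The resonance exchange amplitudes of Ref.~\cite{eu02} satisfy it because their numerators are polynomials and their denominators stay away from zero. The same holds for the tree amplitudes of any chiral resonance Lagrangian \cite{egpr} with finite widths; see Ref.~\cite{gpp04} for three pions.

We choose an integer $N\ge2$ with $2N\ge d+5$ and two functions $f,h$ such that
\begin{align}
&f(s)=1+O\big(s(s-M_\pi^2)\big), && h(s)=O(s) &&\text{at small }s, \nonumber\\
&f(s)=O(s^{-N}), && h(s)\simeq-32\pi\as/s^2 &&\text{at large }s. \label{eq:fh}
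\end{align}
They are to be bounded, and analytic except for a cut starting at a hadronic scale $s_0$. An explicit choice is
\begin{align}
&f(s)=\frac{c_0+c_1s}{D_1(s)\cdots D_{N+1}(s)},\qquad h(s)=\frac{32\pi\,a(s)\,s}{D_1(s)D_2(s)D_3(s)}, \nonumber\\
&D_j(s)=m_j^2-s+\gamma_j\sqrt{s_0-s}, \nonumber\\
&a(s)=\frac{2\pi}{(11-\frac23n_f)\ln\left[(\sqrt{s_0}+\sqrt{s_0-s})/\Lambda_{\rm QCD}\right]}. \label{eq:ex}
\end{align}
Here $m_j^2>s_0>\Lambda_{\rm QCD}^2$ and $\gamma_j>0$, and $c_0,c_1$ are fixed by $f(0)=f(M_\pi^2)=1$. The $D_j$ are inverse propagators of effective higher-mass states. They have no zeros on the physical sheet, since they are positive for real $s\le s_0$ and have a nonzero imaginary part elsewhere. The logarithm has a positive real part, so there is no Landau pole.

Let $Z$ be a set of at most four pions with total momentum $k$. Define
\begin{equation}
B^\mu(j,j')=j^\mu\,k\cdot j'-j'^\mu\,k\cdot j,\qquad W_{12}^\mu=2k_\nu\Theta_{12}^{\mu\nu}/k^2 .
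\end{equation}
As for $t_Y$, we set $W_Y=\delta^{ab}W_{12}$ for a pair and $W_Y=0$ otherwise. The new amplitudes are defined by the recursion
\begin{align}
V_Z^a&=fV_Z^{a(0)}+h\sum_{(X,Y)}\Big\{\tfrac i2\ve^{abc}\big[B(V_X^b,V_Y^c)+B(A_X^b,A_Y^c)\big]+\kappa B(V_X^a,W_Y)\Big\}, \nonumber\\
A_Z^a&=fA_Z^{a(0)}+h\sum_{(X,Y)}\Big\{i\ve^{abc}B(A_X^b,V_Y^c)+\kappa B(A_X^a,W_Y)\Big\}. \label{eq:rec}
\end{align}
The sums run over ordered splittings of $Z$ into two nonempty sets, and $f,h$ are taken at $k^2$. The one-pion amplitude is unchanged because $f(M_\pi^2)=1$. Inserting (\ref{eq:def}), we obtain
\begin{align}
\cF(s)={}&f\cF^{(0)}(s)+\tfrac12F_\pi^2\,s\,h, \label{eq:F}\\
G_{12,3}={}&fG^{(0)}_{12,3}+F_\pi h\big[B(p_1,v_{32})+B(p_2,v_{31})+\kappa B(p_3,W_{12})\big], \label{eq:G}\\
J={}&fJ^{(0)}+h\big[F_\pi B(p_3,G_{12,4})-F_\pi B(p_4,G_{12,3}) \nonumber\\
&\qquad\quad+B(v_{13},v_{24})+B(v_{23},v_{14})+\kappa B(v_{34},W_{12})\big]. \label{eq:J}
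\end{align}
In each equation, $f$, $h$, $B$ and $W$ refer to the total momentum of the amplitude on the left. The $v$ and $G$ on the right are the new amplitudes.

Equation (\ref{eq:J}) is our main result. It has the following properties.
\begin{itemize}
\item[(i)] It is conserved, Bose symmetric and odd under charge conjugation. It agrees with $J^{(0)}$ through $O(p^4)$.
\item[(ii)] If the input satisfies the soft-pion theorems (\ref{eq:soft}) or the pole conditions (\ref{eq:pole}), so do the new amplitudes, at every $q^2$.
\item[(iii)] If the input consists of the tree amplitudes of a chirally invariant action, the new amplitudes also derive from such an action, for any $M_\pi$.
\item[(iv)] The counting rule (\ref{eq:count}) holds for $c=2,3,4$. For $c=2$ the amplitude tends to the QCD result (\ref{eq:asy}).
\end{itemize}
Properties (i) and (iv) do not need exact chiral symmetry of the input. They are therefore not affected by the widths and resummations used in Ref.~\cite{eu02}.

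Several ingredients have precedents. Recursions in the multiplicity go back to Ref.~\cite{bg88}, and the lowest-order chiral current obeys a quadratic equation \cite{cm21}. Form factors compatible with current algebra appear in the field-current identities \cite{lwz67}. An additive asymptotic term is used for the pion transition form factor in Ref.~\cite{hhkls}. In our case that term is built from the full currents, which is why (ii) and (iv) can hold together.

\subsection{Low energies}

Current conservation follows from $k\cdot B=0$. Since $B$ is antisymmetric in its arguments, the bracket in (\ref{eq:J}) is even under $1\leftrightarrow2$ and odd under $3\leftrightarrow4$. The zero of $h$ cancels the pole of $W$ at $k^2=0$.

In chiral counting, the currents of the $O(p^2)$, $O(p^4)$ and $O(p^6)$ theory scale as $p$, $p^3$ and $p^5$. We have $f-1\sim p^4$, $h\sim p^2$ and $B\sim p^3$. Hence $J-J^{(0)}\sim p^5$, and the amplitude of $O(p^4)$ is unchanged, including its loop part. This proves (i).

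\subsection{Chiral symmetry}

Let $M_\pi=0$. If $p_j\to0$, then $v_{ij}\to p_i$. Also $W_{ij}\to0$, because $\theta_1(0)=\theta_2(0)$. The four limits in (\ref{eq:soft}) can now be read off.

For $p_1\to0$, the bracket in (\ref{eq:G}) becomes $B(p_2,p_3)=\frac12s_{23}(p_2-p_3)$. By (\ref{eq:F}), $G_{12,3}\to v_{23}/F_\pi$. For $p_3\to0$ it becomes $-B(p_1,p_2)-B(p_2,p_1)=0$. Using these results, the bracket in (\ref{eq:J}) tends to
\begin{align}
&B(p_3,v_{24})-B(p_4,v_{23})-B(p_3,v_{24})-B(v_{23},p_4)=0 &&(p_1\to0), \nonumber\\
&B(p_2,v_{31})+B(p_1,v_{32})+\kappa B(p_3,W_{12}) &&(p_4\to0).
\end{align}
The last line is the bracket in (\ref{eq:G}), so $J\to G_{12,3}/F_\pi$.

For any $M_\pi$, the pion pole of $G$ keeps its residue because $f(M_\pi^2)=1$. At $(q-p_3)^2=M_\pi^2$ one has $B(p_3,q-p_3)=\frac12q^2(2p_3-q)$. The pole of $J$ thus comes with the factor $f\cF^{(0)}+\frac12F_\pi^2q^2h=\cF(q^2)$. This proves (ii).

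For (iii), let $S_0$ be the input action, with the usual sources $\ell_\mu,r_\mu,\chi$ \cite{gl84}. Substitute
\begin{equation}
\ell_\mu\to\ell_\mu+\tilde f(-D^2)D^\nu\ell_{\nu\mu},\qquad\chi\to f(-D^2)\chi,
\end{equation}
and likewise for $r_\mu$. Here $\tilde f(s)=[1-f(s)]/s$, $D_\mu$ is the covariant derivative and $\ell_{\mu\nu}$ is the field strength. The new sources transform like the old ones, and the action is unchanged at $\ell=r=0$ and constant $\chi$. The transverse parts of the currents are multiplied by $f$. So is the pseudoscalar density and hence, by the Ward identity, the longitudinal part of the axial current. This produces the first terms in (\ref{eq:rec}).

In terms of $L,R=(V\mp A)/2$, the recursion splits into two identical equations. At tree level, the matrix element of a product of fields is the sum over splittings of the final state. In position space the recursion therefore reads
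\begin{align}
L^\mu&=f(-\Box)L^{(0)\mu}+\partial_\nu O_L^{\mu\nu}, \nonumber\\
O_L^{\mu\nu}&=2h(-\Box)(L^\mu\times L^\nu)-2\kappa\,\tilde h(-\Box)\,\partial_\lambda\big(L^\mu\Theta^{\nu\lambda}-L^\nu\Theta^{\mu\lambda}\big), \label{eq:pos}
\end{align}
with $\tilde h(s)=h(s)/s$. The field $\Theta^{\mu\nu}$ can be chosen chirally invariant. In the notation of Ref.~\cite{egpr}, the case $\theta_1=\theta_2$ is given by a multiple of $\theta_2(-\Box)\langle u^\mu u^\nu\rangle$. The difference $\theta_2-\theta_1$ vanishes at $s=M_\pi^2=0$. It is supplied by $\partial^\mu\partial^\nu$ acting, with form factors, on $\langle u_\lambda u^\lambda\rangle$ and $\langle\chi_+\rangle$, whose two-pion matrix elements are proportional to $s-2M_\pi^2$ and $M_\pi^2$.

Now make the derivatives in (\ref{eq:pos}) covariant and solve by iteration in the number of fields. The resulting $O_L^{\mu\nu}$ is covariant, so
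\begin{equation}
\Delta S=\tfrac12\int d^4x\,\big(\ell^a_{\mu\nu}O_L^{a\mu\nu}+r^a_{\mu\nu}O_R^{a\mu\nu}\big)
\end{equation}
is invariant. It vanishes without sources and adds precisely $\partial_\nu O^{\mu\nu}$ to the currents. This proves (iii). The action is nonlocal through its form factors.

\subsection{High energies}

From here on $M_\pi>0$. In a cluster limit, let the subset $Z$ meet $c_Z$ clusters. We show by induction on the number of pions that, in the overall cms,
\begin{equation}
V_Z,\,A_Z=O\big(\as^{c_Z-1}Q^{3-2c_Z}\big)+O(Q^{-5}). \label{eq:ind}
\end{equation}
For $c_Z=1$ the amplitude is bounded in its own rest frame, and the boost gives $O(Q)$.

For $c_Z\ge2$ we have $k^2\sim Q^2$, and the boost from the rest frame of $Z$ is bounded. The input term is then $O(Q^{d-2N})=O(Q^{-5})$. The vector $W_Y$ is $O(Q)$ for $c_Y=1$ and $O(\as/Q)$ for $c_Y=2$, so it also obeys (\ref{eq:ind}). For the proper subsets $X$ and $Y$, the last term in (\ref{eq:ind}) is absorbed in the first. Since $hk=O(\as/Q^3)$, a splitting contributes
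\begin{equation}
O\big(\as^{c_X+c_Y-1}Q^{3-2(c_X+c_Y)}\big).
\end{equation}
As $c_X+c_Y\ge c_Z$, this proves (\ref{eq:ind}) and hence (\ref{eq:count}).

For two clusters, only the splitting into the clusters themselves has $c_X+c_Y=2$. In that term $V_X=\hat V_XP+O(1)$, $A_X=\hat A_XP+O(1)$ and $W_X=t_XP+O(1)$, and similarly for $Y$. Finally,
\begin{equation}
hB(P,K)\simeq\tfrac12q^2h\,(P-K)\simeq-\frac{16\pi\as}{q^2}(P-K).
\end{equation}
Inserting this in (\ref{eq:rec}) gives (\ref{eq:asy}) and its axial counterpart. This proves (iv).

\section{CROSS SECTIONS}

Cluster limits alone do not control the total cross sections, because the regions between them must be integrated as well. For our amplitudes this can be done.

Let $d\mu=ds\,d\Phi/2\pi$, where $d\Phi$ is the invariant phase space of a cluster of mass $\sqrt s$, without statistical factors. For a single pion, $d\mu$ is the unit point measure. Define
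\begin{align}
I_V&=\int d\mu\,|\hat v_{12}|^2=\frac1{48\pi^2}\int ds\,\beta^3|\cF|^2, \nonumber\\
I_A^n&=\frac12\int d\mu\,|\hat G_{12,3}|^2,\qquad I_A^c=\frac12\int d\mu\,|\hat G_{13,2}+\hat G_{23,1}|^2, \nonumber\\
I_T&=\frac12\int d\mu\,|t_{12}|^2=\frac1{128\pi^2}\int ds\,\beta\left[\Big|\theta_1-\frac{\beta^2}3\theta_2\Big|^2+\frac{4\beta^4}{45}|\theta_2|^2\right].
\end{align}
The first three are the integrated spectral functions of the $\tau$ decay channels $\pi^-\pi^0$, $\pi^-2\pi^0$ and $2\pi^-\pi^+$. They include spin 0 and are normalized so that the one-pion channel gives $F_\pi^2$. We will show that
\begin{align}
\lim_{Q\to\infty}\frac{\sigma(2\pi^0\pi^+\pi^-)}{\sigma(\pi^+\pi^-)}&=\frac{2I_A^n}{F_\pi^2}+\frac{I_V^2}{F_\pi^4}+\kappa^2\frac{I_VI_T}{F_\pi^4}, \label{eq:rn}\\
\lim_{Q\to\infty}\frac{\sigma(2\pi^+2\pi^-)}{\sigma(\pi^+\pi^-)}&=\frac{2I_A^c}{F_\pi^2}+2\kappa^2\frac{I_VI_T}{F_\pi^4}. \label{eq:rc}
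\end{align}
In particular, both cross sections fall like $\as^2/q^6$.

Let $\|j\|$ be the Euclidean norm of an amplitude in its own rest frame. Up to a common factor and the statistical factors, each cross section is $\int d\Phi\,\|j\|^2$. For two pions this is asymptotically $Q^2|\cF|^2/8\pi\sim\as^2/Q^2$. With at most four pions the phase space is $O(Q^4)$, so the squared input terms contribute only $O(Q^{-6})$. By the Cauchy--Schwarz inequality they can be dropped.

We first bound the remaining terms. Assign the weight $w_X=\|j_X\|/\sqrt{s_X}$ to a current of a subset $X$, and $w_X=|\theta_1|+|\theta_2|$ to $W_X$. The boost to the rest frame of a parent of mass $Q$ increases the norm by at most $(E_X+|\vec P_X|)/\sqrt{s_X}\le Q/\sqrt{s_X}$. In that frame, $W_X$ is also bounded by a constant times $Qw_X$. Every bilinear term therefore satisfies
\begin{equation}
\|hB\|\le C\,|h|\,Q^3w_Xw_Y\le C'\,\frac{\as}{Q}\,w_Xw_Y \label{eq:dom}
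\end{equation}
throughout phase space, for large $Q$. Moreover, $d\Phi=d\mu_X\,d\mu_Y\,d\Phi_2$. The two-body volume $\int d\Phi_2$ is at most $1/8\pi$ and tends to that value at fixed cluster masses.

The weights are square integrable with respect to $d\mu$. For one pion this is trivial, and for pairs $w=O(1/s)$. Applying (\ref{eq:dom}) to (\ref{eq:G}) then gives $\int d\Phi\,\|G\|^2=O(1/s)$. Hence $\int d\Phi\,w^2=O(1/s^2)$ for three pions, which is integrable too.

We may now use dominated convergence for the square of each term in (\ref{eq:J}). Relative to the two-pion cross section, a term $hB(j_X,j_Y)$ contributes
\begin{equation}
\frac1{F_\pi^4}\int d\mu_X\,|\hat\jmath_X|^2\int d\mu_Y\,|\hat\jmath_Y|^2 \label{eq:term}
\end{equation}
in the limit, with $t$ in place of $\hat\jmath$ for $W$.

Terms from different splittings do not interfere in the limit. To see this, restrict each term to the region where both of its cluster masses are below a cutoff. By (\ref{eq:dom}), the discarded part has a relative $L^2$ norm that tends to zero with increasing cutoff, uniformly in $Q$. The restricted regions of two different splittings are disjoint at large $Q$. Otherwise, the bounded pair masses of the two splittings would connect all four pions by bounded relative rapidities, and $Q$ would be bounded.

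The five terms of (\ref{eq:J}) belong to five different splittings. Adding their contributions (\ref{eq:term}) with the statistical factor $1/2$ gives (\ref{eq:rn}).

In the sum (\ref{eq:iso}), the terms $B(v,v)$ cancel in pairs. There remain four terms such as $F_\pi B(p_2,G_{13,4}+G_{14,3})$ and four such as $\kappa B(v_{24},W_{13})$. The latter share their splittings in pairs, for instance with $\kappa B(v_{13},W_{24})$. This interference also vanishes in the limit, because $\hat v$ is odd and $t$ is even in $\cos\vartheta$. With the statistical factor $1/4$ we arrive at (\ref{eq:rc}).

Part of this argument applies to QCD itself, with the true spectral functions in the integrals. Equation (\ref{eq:asy}), the disjointness of the regions and Fatou's lemma show that the right-hand sides of (\ref{eq:rn}) and (\ref{eq:rc}) are asymptotic lower bounds. They are attained if two-cluster configurations dominate the cross sections. We have proved this dominance for our amplitudes, but not for QCD.

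For a rough estimate we use narrow resonances. The couplings $F_V^2=2F_\pi^2$ and $F_A^2=F_\pi^2$ \cite{egpr} give $I_V=2F_\pi^2$ and $I_A^n=I_A^c=F_\pi^2/2$. We neglect the $S$ wave in $I_T$ and take for $\theta_2$ a Breit--Wigner function of the $f_2$, with $M_f=1.275$ GeV and $\Gamma_f=0.187$ GeV. Then
\begin{equation}
I_T\approx\frac{\beta^5M_f^3}{1440\,\pi\,\Gamma_f}\approx0.25\,F_\pi^2 .
\end{equation}
For $n_f=3$, the limits (\ref{eq:rn}) and (\ref{eq:rc}) become about $1+4+0.7$ and $1+1.5$. Thus $\rho^+\rho^-$ dominates the first channel, while $\rho^0f_2$ is comparable to $a_1\pi$ in the second. The $\rho^0f_2$ mode is absent from the models of Refs.~\cite{eu02,ckw08}. These numbers are not predictions for present energies, since QCD approaches (\ref{eq:asy}) only with fractional powers of $\as$.

At finite energies the cross sections depend on $f$ and $h$. If $s_0$, $m_j^2$ and $\gamma_j^2$ in (\ref{eq:ex}) are scaled by a large factor $\lambda$, then $J-J^{(0)}=O(\lambda^{-2})$ uniformly on any bounded energy range. The results of Ref.~\cite{eu02} below 1 GeV are thus contained as a limiting case. For $m_j$ near the masses of the excited $\rho$ mesons, the change need not be small, and the couplings of the input would have to be refitted. We have imposed neither unitarity in the resonance region nor the coefficients of power-suppressed amplitudes, such as those for $\omega\pi$ or for $c\ge3$.

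\section{CONCLUSIONS}

Our results can be summarized as follows.
\begin{itemize}
\item Equations (\ref{eq:F})--(\ref{eq:J}) supply the high-energy behaviour that was missing in Ref.~\cite{eu02}, without changing the amplitudes at $O(p^4)$. They apply to any polynomially bounded low-energy model and, by isospin, to all four annihilation and decay channels.
\item The amplitudes respect the counting rules in every cluster limit and reproduce the asymptotic two-cluster amplitudes of QCD with their normalization.
\item Gauge invariance, Bose symmetry and charge conjugation are manifest. The chiral symmetry and the pion pole factorization of the input are preserved at all energies.
\item The total cross sections fall like $\as^2/q^6$, with the coefficients (\ref{eq:rn}) and (\ref{eq:rc}). These involve the gravitational form factors of the pion as well as the $\tau$ spectral functions.
\item The interpolation between the two limits is not unique. Its parameters remain to be determined from $e^+e^-$ and $\tau$ data.
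\end{itemize}

\end{document}
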